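\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\ab}{\bar a}
\newcommand{\rb}{\bar\rho}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\tr}{tr}

\title[Gradient estimates independent of the nonlinearity]{Gradient estimates and Liouville theorems with arbitrary isotropic gradient nonlinearity}
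\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that solutions of $-\cI u+h(u,|\nabla u|)=0$ satisfy the interior gradient estimate of harmonic functions, with a constant that does not depend on $h$. The function $h$ is nondecreasing in $u$ and arbitrary in $|\nabla u|$. Here $\cI$ is a fully nonlinear nonlocal elliptic operator, whose kernels need only be measurable when its order exceeds one. The same estimate holds for every proper, uniformly elliptic second order equation invariant under rigid motions, without any growth condition in the gradient. The proof is an Ishii--Lions argument in which the penalization solves a Hamilton--Jacobi equation, chosen so that the nonlinearity cancels exactly. We deduce sharp Liouville theorems. In particular, for operators of order at most one every entire solution is constant, whatever $h$ is.
\end{abstract}

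\maketitle

\section{Introduction}

This article is concerned with interior estimates and Liouville properties for
\begin{equation}\label{eq0}
-\cI u+H(u,\nabla u)=0,
\end{equation}
where $\cI$ is a fully nonlinear elliptic operator of order $2s\in(0,2]$. The model Hamiltonian is
\[
H(r,p)=h(r,|p|),\qquad h\ \text{nondecreasing in}\ r .
\]
Our main result is that the gradient estimate for \eqref{eq0} is independent of $h$. In its simplest form it reads as follows. If $s\in(0,1)$ and $(-\Delta)^su$ is \emph{any} function of $|\nabla u|$ in $B_1$, then
\begin{equation}\label{model}
\|\nabla u\|_{L^\infty(B_{1/2})}\le C(n,s)\int_{\Rn}\frac{|u(x)|}{(1+|x|)^{n+2s}}\,dx .
\end{equation}
For the Laplacian, and a continuous function of $|\nabla u|$, the same holds with $C(n)\|u\|_{L^1(B_1)}$ on the right.

Interior gradient bounds for second order equations are traditionally obtained under one of two kinds of hypothesis. The first is at most quadratic growth of $H$ in $p$, which lets the diffusion dominate \cite{LU,IL}. The second is a structure condition relating $H$ to its derivatives, which makes Bernstein's method applicable; see Peletier and Serrin \cite{PS}, Lions \cite{Lions} and, for viscosity solutions, \cite{AT,Bar91,Bar17,CDLP}. The resulting constants depend on $H$ through these hypotheses. Such bounds are also the usual route to Liouville theorems, starting with Serrin \cite{Serrin}. The best known example is the theorem of Lions that entire solutions of $-\Delta u+|\nabla u|^m=0$, $m>1$, are constant.

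Less is known for nonlocal operators. The Bernstein technique of Cabr\'e, Dipierro and Valdinoci \cite{CDV} applies to equations without gradient nonlinearity. Lipschitz estimates for coercive Hamiltonians of power type were proved by Barles, Ley and Topp \cite{BLT}, Biswas and Topp \cite{BT}, and Biswas, Sen and Topp \cite{BST}. The last paper, which treats the fractional $p$-Laplacian and contains a Liouville theorem for bounded solutions, still lists a nonlocal Bernstein estimate as an open problem. Our starting point is the work of Biswas, Quaas and Topp \cite{BQT}, motivated by questions of Cirant and Goffi \cite{CG}. They bypass the missing estimate by a direct Ishii--Lions argument. For $H=|p|^m$, $m>1$ and $s>\frac12$, they show that entire solutions with $|u|\le M(1+|x|)^\gamma$ are constant if $\gamma<\max\{\frac1{2s},\frac{m-2s}{m-1}\}$. For $s\le\frac12$ they require $\gamma<2s$, together with uniform continuity of $u$ or a global Lipschitz bound on $H$. For recent results on Lane--Emden type sources with gradient terms see \cite{LS,Prod}, and for an approach through parabolic regularization see \cite{Par}.

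The obstacle in doubling arguments is localization. If $u(x)-u(y)-\varphi(|x-y|)$ attains its maximum, then the gradients at the two maximum points agree and the gradient nonlinearity cancels. This classical observation underlies the global estimates of Porretta and Priola \cite{PP}, and it is the guiding idea of \cite{BQT}. A cut-off function separates the two gradients, and hypotheses on $H$ are then needed to control the error.

We construct a localization for which the two gradients, although different, have exactly the same length. The penalization is allowed to depend on the value $u(y)$. Equality of the lengths then becomes a first order Hamilton--Jacobi equation for the penalization, with $u(y)$ in the role of time. This equation does not involve $h$, and it can be solved by characteristics.

Several ingredients are borrowed. The gain from a concave penalization is due to Ishii and Lions \cite{IL}, and was developed for nonlocal equations in \cite{BCCI}. Lipschitz constants that blow up at the boundary are used for localization in \cite{CDLP,AT}. Cut-off functions depending on the solution go back at least to Korevaar \cite{Kor}. Two-point functions that are nonlinear in $u$ were applied to isotropic equations by Andrews and Xiong \cite{AX}, who obtain global comparisons with one-dimensional solutions of the same equation. To our knowledge the exact matching is new, and so is the resulting estimate, even for $\Delta u=h(|\nabla u|)$.

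Since \eqref{model} is linear and holds for a scale invariant class of equations, it leads directly to Liouville theorems. For $s\le\frac12$, all entire solutions are constant. For $s>\frac12$, sublinear solutions are constant. If moreover $s<1$ and $h=h(|p|)$ is continuous and stays away from zero at infinity, then no growth condition is needed: the gradient of every entire solution is bounded by the largest zero of $h$. Our results do not contain all those of \cite{BQT}, which also treats nonsymmetric kernels, general anisotropic Hamiltonians and the model $H=-r^q|p|^m$.

The precise statements follow. Section~\ref{S2} contains the construction of the penalization, Section~\ref{S3} the proofs of the main results, and Section~\ref{S4} the applications to entire solutions of unrestricted growth for $s>\frac12$.

\subsection{Setting and main results}
Fix $s\in(0,1)$ and $0<\lambda\le\Lambda$, and put $\omega_s(z)=(1+|z|)^{-n-2s}$. Let $\cK_{\rm sym}$ be the class of measurable kernels with
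\[
K(z)=K(-z),\qquad \lambda|z|^{-n-2s}\le K(z)\le\Lambda|z|^{-n-2s}.
\]
Let $\cK_{\rm reg}$ be the subclass of kernels that are $C^1$ away from the origin and satisfy $|\nabla K(z)|\le\Lambda|z|^{-n-2s-1}$. We write
\[
L_Ku(x)={\rm PV}\!\int_{\Rn}(u(x+z)-u(x))K(z)\,dz,\qquad
\cM^+=\sup_{K\in\cK_{\rm sym}}L_K,\qquad \cM^-=\inf_{K\in\cK_{\rm sym}}L_K .
\]
Let $\cK$ be one of the two classes. An operator $\cI$ is \emph{elliptic with respect to $\cK$} if $\cI0=0$ and
\begin{equation}\label{ell}
\cI u(x)-\cI v(y)\le\sup_{K\in\cK}\big(L_Ku(x)-L_Kv(y)\big)
\end{equation}
whenever $u,v\in L^1(\omega_s)$ are $C^2$ near $x$ and $y$ respectively. This includes translation invariance, and it holds for all Isaacs operators $\inf_i\sup_jL_{K_{ij}}$ with $K_{ij}\in\cK$. From now on $\cI$ is elliptic with respect to $\cK_{\rm sym}$.

A \emph{gauge} is a positively $1$-homogeneous function $N:\Rn\to[0,\infty)$ that is smooth and positive away from the origin. It need not be even or convex. The main example is $N(p)=|p|$. Let $J\subset\R$ be an interval. Our only hypothesis on the Hamiltonian is the following.

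\medskip\noindent
{\bf (H)} \textsl{$H(r,p)=h(r,N(p))$, where $N$ is a gauge and $h:J\times[0,\infty)\to\R$ is nondecreasing in $r$.}
\medskip

No growth, sign, convexity or regularity is required of $h$.

\begin{thm}\label{T1}
Assume {\bf (H)}. Let $f\in C(B_1)$ be bounded and let $u$ be a viscosity solution of
\begin{equation}\label{eq}
-\cI u+H(u,\nabla u)=f
\end{equation}
in $B_1$. Then, for every $\beta\in(0,1]$ with $\beta<2s$,
\begin{equation}\label{est1}
\|u\|_{C^{0,\beta}(B_{1/2})}\le C\big(\|u\|_{L^1(\omega_s)}+\osc_{B_1}f\big),
\end{equation}
where $C$ depends only on $n,s,\lambda,\Lambda,\beta$ and $N$. In particular, $\beta=1$ is allowed when $s>\frac12$. If $\cI$ is elliptic with respect to $\cK_{\rm reg}$ and $f=0$, then \eqref{est1} holds with $\beta=1$ for every $s\in(0,1)$.
\end{thm}

For second order equations the gradient may also enter the diffusion. Let $\mathcal S^n$ be the space of symmetric matrices with the operator norm, and let $\mathcal P^+(X)=\Lambda\tr X^+-\lambda\tr X^-$. We consider continuous functions $F:J\times(\Rn\setminus\{0\})\times\mathcal S^n\to\R$ with the following property.

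\medskip\noindent
{\bf (F)} \textsl{$F$ is nonincreasing in $r$, and $F(r,p,X)-F(r,p,Y)\le\mathcal P^+(X-Y)$. Moreover, for some gauge $N$ and some $\Lambda_1\ge0$,}
\begin{equation}\label{F3}
|F(r,p,X)-F(r,p',X)|\le\Lambda_1\frac{|p-p'|}{|p|}\|X\|\qquad\text{whenever}\quad N(p)=N(p').
\end{equation}

\begin{thm}\label{T2}
Assume {\bf (F)}. Let $f\in C(B_1)$ be bounded and let $u\in C(B_1)$ be a viscosity solution of $-F(u,\nabla u,D^2u)=f$ in $B_1$. Then
\[
\|u\|_{C^{0,1}(B_{1/2})}\le C\big(\|u\|_{L^1(B_1)}+\osc_{B_1}f\big),
\]
where $C$ depends only on $n,\lambda,\Lambda,\Lambda_1$ and $N$.
\end{thm}

\begin{rem}
Condition \eqref{F3} is automatic for isotropic equations. Suppose that $F(r,Op,OXO^T)=F(r,p,X)$ for all orthogonal $O$. If $|p|=|p'|$, choose $O$ with $Op=p'$ and $\|O-I\|=|p-p'|/|p|$. Then $F(r,p',X)=F(r,p,O^TXO)$, and ellipticity gives \eqref{F3} with $\Lambda_1=2n\Lambda$. Thus \emph{every continuous, proper, uniformly elliptic equation invariant under rigid motions has an interior gradient estimate with a constant depending only on $n,\lambda,\Lambda$}. After division by $|\nabla u|^{q-2}$, this includes $\Delta_qu=h(u,|\nabla u|)$ for $1<q<\infty$.
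\end{rem}

\begin{rem}
Neither part of {\bf (H)} can be omitted, and the Lipschitz bound cannot be improved. In the following examples $k\to\infty$.
\begin{itemize}
\item[(a)] The function $e^{-x_2}\sin(kx_1)$ solves $-\Delta u+(k^2-1)\partial_2u=0$, so there is no uniform estimate for general $H(p)$. For a nonlocal example take $u=\arctan(kx_1/b(x_2))$, where $b>0$ is smooth and $b(x_2)=2+x_2$ on $[-1,1]$. In $\bar B_1$ the vector $\nabla u$ determines $(x_1,x_2)$. Hence $\cI u=H_k(\nabla u)$ there for some continuous $H_k$, while $|u|\le\pi/2$ and $|\nabla u(0)|=k/2$.
\item[(b)] For $u=\tanh(kx_1)$, both $\Delta u$ and $\cI u$ are functions of $u$. So the dependence on $r$ cannot be arbitrary.
\item[(c)] For $u=(k^{-2}+|x|^2)^{1/2}$ and $s\in(\frac12,1]$, $(-\Delta)^su$ is a function of $|\nabla u|$. So $\nabla u$ has no modulus of continuity independent of $h$.
\end{itemize}
\end{rem}

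The estimates give the following Liouville theorem, again for arbitrary $h$.

\begin{thm}\label{T3}
Assume {\bf (H)} and let $u$ be a viscosity solution of \eqref{eq0} in $\Rn$.
\begin{itemize}
\item[(i)] If $s\le\frac12$, then $u$ is constant.
\item[(ii)] If $s>\frac12$ and $u(x)=o(|x|)$ as $|x|\to\infty$, then $u$ is constant.
\end{itemize}
Likewise, under {\bf (F)}, every entire viscosity solution of $F(u,\nabla u,D^2u)=0$ with $u(x)=o(|x|)$ is constant.
\end{thm}

In (i) the only restriction at infinity is $u\in L^1(\omega_s)$, which is needed to define $\cI u$. In the other cases the growth condition is optimal, because each zero $p$ of a Hamiltonian $H=H(p)$ gives the solution $p\cdot x$. It can be removed under a mild condition on $h$; see Theorems~\ref{T4} and \ref{T5}.

\subsection*{Notations}
We write $B_r(x)$ for the open ball, $B_r=B_r(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $[u]_{\beta;E}$ for the $C^{0,\beta}$ seminorm on $E$. We also set
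\[
\Tail(u;x_0,R)=\|u(x_0+R\,\cdot)\|_{L^1(\omega_s)}=R^{2s}\int_{\Rn}\frac{|u(y)|\,dy}{(R+|y-x_0|)^{n+2s}} .
\]
In Sections~\ref{S2} and \ref{S3}, the positive constants $c,C$ never depend on $u$, on $h$, or on the small parameter $\sigma$ introduced below.

\section{General strategy and technical lemmas}\label{S2}

We first fix the notion of solution.

\begin{defi}
Let $\Omega$ be open and let $u\in C(\Omega)\cap L^1(\omega_s)$ satisfy $u(\Omega)\subset J$. We call $u$ a viscosity subsolution of \eqref{eq} in $\Omega$ if
\[
-\cI v(x_0)+H(u(x_0),\nabla\varphi(x_0))\le f(x_0)
\]
whenever $\bar B_r(x_0)\subset\Omega$ and $\varphi\in C^2(\bar B_r(x_0))$ touches $u$ from above at $x_0$ in this ball. Here $v=\varphi$ in $B_r(x_0)$ and $v=u$ elsewhere. Supersolutions are defined symmetrically, and a solution is both.
\end{defi}

For second order equations we use the definition of \cite{CIL}, restricted to test functions with nonzero gradient at the contact point.

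Our classes of equations are invariant under
\begin{equation}\label{scale}
u\longmapsto A^{-1}\big(u(x_0+R\,\cdot)-b\big),\qquad A,R>0,\quad b\in\R .
\end{equation}
Indeed, the new function solves \eqref{eq} with operator, nonlinearity and right-hand side
\[
v\mapsto \frac{R^{2s}}{A}\,\cI[Av(\cdot/R)](R\,\cdot),\qquad
\frac{R^{2s}}A\,h\Big(Ar+b,\frac AR N(p)\Big),\qquad \frac{R^{2s}}Af(x_0+R\,\cdot).
\]
The new operator is elliptic with respect to the same class, and the gauge is unchanged. In the same way {\bf (F)} is preserved with the same constants.

\subsection{General strategy}
Suppose that $|u|\le\frac12$ in $B_1$, and consider
\begin{equation}\label{Phi}
\Phi(x,y)=u(x)-u(y)-T\big(y,x-y,u(y)\big)
\end{equation}
with a positive function $T=T(y,a,\rho)$. If $u$ is smooth, then at an interior maximum point of $\Phi$ we have
\[
\nabla u(x)=\nabla_aT,\qquad (1+\partial_\rho T)\nabla u(y)=\nabla_aT-\nabla_yT .
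\]
Therefore $N(\nabla u(x))=N(\nabla u(y))$ as soon as $T$ solves
\begin{equation}\label{HJ}
\partial_\rho T=\frac{N(\nabla_aT-\nabla_yT)}{N(\nabla_aT)}-1 .
\end{equation}
If the maximum is positive, then also $u(x)>u(y)$, and by {\bf (H)} the Hamiltonian can be discarded when the two viscosity inequalities are subtracted.

We regard \eqref{HJ} as an evolution equation in $\rho$. The initial datum is a concave Ishii--Lions modulus whose slope blows up on $\partial B_1$. When this slope is large the evolution is slow, so the solution stays smooth and radially concave in $a$ for all values of $\rho$ in the range of $u$. It remains to check that the gain from concavity exceeds the errors caused by the dependence on $y$ and $\rho$.

To set this up, fix a rational $\beta\in(0,1]$ and an integer $k\ge5$ such that $k'=k/\beta$ is an integer. Put $\theta=1/k$. For small $\sigma>0$, $y\in B_1$ and $a\in\Rn$, let
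\[
d(y)=1-|y|^2,\qquad t(y,a)=\Big(\frac{|a|}{\sigma d(y)}\Big)^\beta,
\]
and let $\mathcal O=\{(y,a,\rho):\ y\in B_1,\ 0<t(y,a)\le32,\ |\rho|\le1\}$. We always assume $32^{1/\beta}\sigma\le\frac1{12}$, so that $|a|\le d(y)/12$ on $\mathcal O$. We shall often use that
\begin{equation}\label{dd}
y\in B_1,\quad |z|\le\tfrac14d(y)\quad\Longrightarrow\quad y+z\in B_1,\quad \tfrac12d(y)\le d(y+z)\le\tfrac32d(y).
\end{equation}

\subsection{Technical lemmas}
The first lemma constructs the penalization. In this subsection constants depend only on $n,N,\beta,\theta$.

\begin{lem}\label{L1}
For all sufficiently small $\sigma$ there is a smooth solution $T$ of \eqref{HJ} in $\mathcal O$ such that, with $t=t(y,a)$,
\begin{align}
&\tfrac12t\le T\le2t,\qquad |\nabla_aT|\ge c\,t/|a|,\label{Ta}\\
&|D_a^iD_y^j\partial_\rho^lT|\le C\sigma^{\min\{l,1\}}\,t\,|a|^{-i}d(y)^{-j}\qquad\text{for}\quad i+j+l\le2,\label{Tb}\\
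&D_a^2T\,a\cdot a\le-c\,t^{1+\theta},\label{Tc}\\
&T(y,2a,\rho)\le2T(y,a,\rho)-c\,t^{1+\theta}\qquad\text{if}\quad t\le16 .\label{Td}
\end{align}
\end{lem}

\begin{proof}
We look for $T$ in the form
\[
T=t\,G(w,\rho),\qquad w=(y,e,\eta),\quad e=\frac a{|a|},\quad\eta=t^\theta .
\]
Since $32^\theta\le2$, the variable $w$ lies in the compact set $\mathcal W=\bar B_1\times\mathbb S^{n-1}\times[0,2]$. Let $\nabla_e$ denote the tangential gradient on the sphere, and put
\[
A=G+\theta\eta\,\partial_\eta G,\qquad \xi=\beta Ae+\nabla_eG,\qquad \zeta=2\beta Ay+d(y)\nabla_yG .
\]
We have $t=\eta^k$ and $|a|/d(y)=\sigma\eta^{k'}$. Differentiation gives
\[
\nabla_aT=\frac t{|a|}\,\xi,\qquad \nabla_yT=\frac t{d(y)}\,\zeta=\frac t{|a|}\,\sigma\eta^{k'}\zeta,\qquad\partial_\rho T=\eta^k\partial_\rho G .
\]
By the homogeneity of $N$, equation \eqref{HJ} therefore holds if
\begin{equation}\label{HJG}
\partial_\rho G=\sigma\,\mathcal H(\sigma,w,G,\nabla_wG),\qquad
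\mathcal H=-\frac{\eta^{k'-k}}{N(\xi)}\int_0^1\nabla N\big(\xi-\nu\sigma\eta^{k'}\zeta\big)\cdot\zeta\,d\nu .
\end{equation}
Here $k'-k$ is a nonnegative integer. So $\mathcal H$ is a smooth function of its arguments near any point where $\sigma=0$ and $\xi\ne0$, including points with $\eta=0$ or $|y|=1$.

Take the initial datum $G_0=1-\eta/8$. For $G=G_0$ we have $\xi=\beta(1-(1+\theta)\eta/8)e$, and so $|\xi|\ge\frac7{10}\beta$ on $\mathcal W$. Consider the Cauchy problem
\[
\partial_\tau g=\mathcal H(\sigma,w,g,\nabla_wg),\qquad g(\sigma,w,0)=G_0(w),
\]
in which $\sigma$ is an additional independent variable. It is noncharacteristic, and $\mathcal W$ is compact. The method of characteristics \cite[Section~3.2]{Evans} gives $\tau_0>0$ and a solution $g$ that is smooth in a neighborhood of $\{|\sigma|\le\tau_0\}\times\mathcal W\times\{|\tau|\le\tau_0\}$. For $0<\sigma\le\tau_0$ define
\[
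G(w,\rho)=g(\sigma,w,\sigma\rho)=G_0(w)+\sigma\rho\int_0^1\partial_\tau g(\sigma,w,\nu\sigma\rho)\,d\nu .
\]
Then $G$ solves \eqref{HJG}, and
\begin{equation}\label{close}
\|G-G_0\|_{C^2(\mathcal W\times[-1,1])}\le C\sigma .
\end{equation}

For small $\sigma$ it follows that $G,A\in[\frac12,2]$ and $|\xi|\ge\beta/2$, which is \eqref{Ta}. Each differentiation of $t$, $\eta$ or $e$ with respect to $a$ costs a factor $C/|a|$, and each differentiation with respect to $y$ costs at most $C/d(y)$. As $G_0$ does not depend on $\rho$, \eqref{Tb} follows from \eqref{close}.

Finally, fix $(y,e,\rho)$ and let $\gamma(t)=tG(y,e,t^\theta,\rho)$. By \eqref{close},
\[
\gamma'=A>0,\qquad \partial_\eta G\le-c,\qquad
\gamma''=\theta t^{\theta-1}\big((1+\theta)\partial_\eta G+\theta\eta\,\partial_\eta^2G\big)\le-c\,t^{\theta-1}.
\]
Since $T(y,\nu a,\rho)=\gamma(\nu^\beta t)$, we get $D^2_aT\,a\cdot a=\beta^2t^2\gamma''+\beta(\beta-1)t\gamma'\le-ct^{1+\theta}$. Also
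\[
\gamma(2^\beta t)-2\gamma(t)\le\gamma(2t)-2\gamma(t)=2t\big(G(y,e,2^\theta\eta,\rho)-G(y,e,\eta,\rho)\big)\le-c\,t^{1+\theta}.
\]
These are \eqref{Tc} and \eqref{Td}.
\end{proof}

Now let $u\in C(\bar B_1)$ with $|u|\le\frac12$ in $B_1$. With $\Phi$ as in \eqref{Phi}, set
\[
\Sigma=\{(x,y):\ y\in B_1,\ 0<t(y,x-y)\le32\},\qquad \delta=\sup_\Sigma\Phi .
\]
By \eqref{dd}, $\Sigma\subset B_1\times B_1$. Letting $x\to y$ shows that $\delta\ge0$. From \eqref{Ta} and $\osc_{B_1}u\le1$ we obtain
\begin{equation}\label{crude}
u(x)-u(y)\le\delta+2t(y,x-y)\qquad\text{for all}\quad x,y\in B_1 .
\end{equation}
In particular $[u]_{\beta;B_{1/2}}\le3\sigma^{-\beta}$ if $\delta=0$. The next lemma describes the case $\delta>0$. It uses no equation for $u$.

\begin{lem}\label{L2}
Let $\sigma$ be sufficiently small and suppose that $\delta>0$. Then $\delta=\Phi(\xb,\yb)$ for some $(\xb,\yb)\in\Sigma$. Write
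\[
\ab=\xb-\yb,\qquad\ell=|\ab|,\qquad d=d(\yb),\qquad t=t(\yb,\ab),\qquad Q(z)=t|z|^2/\ell^2 .
\]
Then $t\le2$ and $u(\xb)>u(\yb)$, and there are $p_1,p_2\ne0$ with
\begin{equation}\label{match}
N(p_1)=N(p_2),\qquad|p_1-p_2|\le C\sigma t\,|p_1|,
\end{equation}
such that the functions
\[
U(z)=u(\xb+z)-u(\xb)-p_1\cdot z,\qquad V(z)=u(\yb+z)-u(\yb)-p_2\cdot z
\]
satisfy, for $|z|,|z'|\le\ell/4$,
\begin{gather}
U(z)\le CQ(z),\qquad V(z)\ge-CQ(z),\label{touch}\\
U(z)-\mu V(z')\le\Pi(z-z')+C\sigma t\,\big(Q(z)+Q(z')\big).\label{key}
\end{gather}
Here $1\le\mu\le1+C\sigma t$, and $\Pi$ is a smooth function with
\begin{equation}\label{Pi}
\Pi(0)=0,\qquad\nabla\Pi(0)=0,\qquad\|D^2\Pi\|\le Ct\ell^{-2},\qquad D^2\Pi(0)\,\ab\cdot\ab\le-c\,t^{1+\theta}.
\end{equation}
\end{lem}

\begin{proof}
At points where $\Phi\ge\delta/2$ we have $T\le1$, and hence $t(y,x-y)\le2$. At such points $|x-y|$ is bounded below, by the uniform continuity of $u$, and therefore so is $d(y)$. Thus the supremum is attained, with $t\le2$ and $u(\xb)>u(\yb)$. We note that
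\begin{equation}\label{ld}
\ell/d=\sigma t^{1/\beta}\le C\sigma t .
\end{equation}

Let $\rb=u(\yb)$, and let a bar over $T$ indicate evaluation at $(\yb,\ab,\rb)$. Define
\[
p_1=\nabla_a\bar T,\qquad p_2=\frac{\nabla_a\bar T-\nabla_y\bar T}{1+\partial_\rho\bar T},\qquad
\Pi(b)=T(\yb,\ab+b,\rb)-\bar T-p_1\cdot b\quad(|b|\le\ell/2).
\]
By \eqref{Ta}, \eqref{Tb} and \eqref{ld}, $|p_1|$ is comparable to $t/\ell$, while $|\nabla_y\bar T|\le C\sigma t^2/\ell$ and $|\partial_\rho\bar T|\le C\sigma t$. Together with \eqref{HJ} this gives \eqref{match}. The properties \eqref{Pi} follow from \eqref{Tb} and \eqref{Tc}.

Let $|z|,|z'|\le\ell/4$, and put $b=z-z'$ and $\rho'=u(\yb+z')-u(\yb)=p_2\cdot z'+V(z')$. Then $|V(z')|\le C$ and $|\rho'|\le Ct|z'|/\ell+|V(z')|$. On $\bar B_{\ell/4}(\yb)\times\bar B_{\ell/2}(\ab)$ the function $t(\cdot,\cdot)$ lies between $t/3$ and $3t$. So $(\xb+z,\yb+z')\in\Sigma$, and maximality gives
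\[
U(z)+p_1\cdot z-\rho'\le T(\yb+z',\ab+b,\rb+\rho')-\bar T .
\]
Expand the right-hand side to first order in $(z',\rho')$, and then replace $\ab+b$ by $\ab$ in the first order coefficients. By \eqref{Tb}, the result is
\[
\Pi(b)+p_1\cdot b+\nabla_y\bar T\cdot z'+\partial_\rho\bar T\,\rho'+E,
\]
where
\begin{align*}
|E|&\le Ct\Big(\frac{|b||z'|}{\ell d}+\frac{|z'|^2}{d^2}\Big)+C\sigma t\Big(\frac{|b|}\ell+\frac{|z'|}d+|\rho'|\Big)|\rho'|\\
&\le C\sigma t\,\big(Q(z)+Q(z')+|V(z')|\big).
\end{align*}
The second inequality uses \eqref{ld} and the bounds on $\rho'$ and $V$. The terms linear in $z$ and $z'$ cancel by the definition of $p_1$ and $p_2$. Since $|\partial_\rho\bar T|\le C\sigma t$, we are left with
\begin{equation}\label{pre}
U(z)-V(z')\le\Pi(z-z')+C_1\sigma t\,\big(Q(z)+Q(z')+|V(z')|\big).
\end{equation}
We may assume $C_1\sigma t\le\frac12$. Taking $z'=0$ and then $z=0$, and using $|\Pi|\le CQ$, we get \eqref{touch}. Consequently $|V|\le V+CQ$. Inserting this in \eqref{pre} gives \eqref{key} with $\mu=1+C_1\sigma t$.
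\end{proof}

\section{Proofs of the main results}\label{S3}

The nonlocal results rest on the following proposition. Its hypothesis \eqref{tail} is formulated so that it can be iterated.

\begin{prop}\label{P}
Assume {\bf (H)}, and let $\cI$ be elliptic with respect to $\cK\in\{\cK_{\rm sym},\cK_{\rm reg}\}$. Let $\alpha\in[0,1]$ and $\beta\in(0,1]$ satisfy $\beta<2s+\alpha$. Let $u\in C(\bar B_1)\cap L^1(\omega_s)$ be a viscosity solution of \eqref{eq} in $B_1$, with $|u|\le\frac12$ in $B_1$. Suppose that for all distinct $x,y\in B_1$, all $\varrho\in(0,1)$ and all $K\in\cK$,
\begin{equation}\label{tail}
|f(x)-f(y)|\le|x-y|^\alpha,\qquad
\int_{|z|\ge\varrho}\big(u(x+z)-u(y+z)\big)K(z)\,dz\le\varrho^{-2s}|x-y|^\alpha .
\end{equation}
Then $[u]_{\beta;B_{1/2}}\le C$, where $C$ depends only on $n,s,\lambda,\Lambda,\alpha,\beta$ and $N$.
\end{prop}

\begin{proof}
Increasing $\beta$ slightly if necessary, we may assume that it is rational. Choose $\theta=1/k$ as in Section~\ref{S2}, so small that
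\begin{equation}\label{theta}
\beta\theta<2s,\qquad\beta(1+\theta)\le2s+\alpha .
\end{equation}
By \eqref{crude}, it suffices to prove that $\delta=0$ for some $\sigma$ depending only on the listed parameters. Suppose that $\delta>0$. We use the notation of Lemma~\ref{L2} and its proof, and set
\[
w(z)=u(\xb+z)-u(\yb+z),\qquad W(z)=w(z)-w(0),\qquad\Gamma=\delta+t^{1+\theta}.
\]
Note that $w(0)=\delta+\bar T>0$.

\medskip\noindent\textsl{Step 1: Cancellation of the Hamiltonian.}
Let $0<r<\ell/4$. By \eqref{touch}, a paraboloid with gradient $p_1$ touches $u$ from above at $\xb$, and a paraboloid with gradient $p_2$ touches $u$ from below at $\yb$. Let $v_1,v_2$ be the corresponding test functions on balls of radius $r$. By \eqref{match} and {\bf (H)} we have $H(u(\xb),p_1)\ge H(u(\yb),p_2)$. The viscosity inequalities and \eqref{ell} now give
\begin{equation}\label{visc}
-\ell^\alpha\le\cI v_1(\xb)-\cI v_2(\yb)\le\sup_{K\in\cK}\int_{|z|\ge r}WK\,dz+Ct\ell^{-2}r^{2-2s}.
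\end{equation}
This is the only place where the equation is used.

\medskip\noindent\textsl{Step 2: Upper bounds for $W$.}
For $|z|\le\ell/4$, inequalities \eqref{touch} and \eqref{key} yield
\[
\mu(U-V)=(U-\mu V)+(\mu-1)U\le C\sigma t\,Q .
\]
The function $W-(U-V)$ is linear and $K$ is even. Hence
\begin{equation}\label{near}
\int_{r\le|z|<\ell/4}WK\,dz\le C\sigma t^2\ell^{-2s}\le C\sigma\,\Gamma\ell^{-2s}.
\end{equation}

Next let $\mathcal A=\{\ell/4\le|z|<d/4\}$. For $z\in\mathcal A$, \eqref{dd} shows that $t/2\le t(\yb+z,\ab)\le2t$. By maximality and \eqref{Tb},
\[
W(z)\le D(z):=T\big(\yb+z,\ab,u(\yb+z)\big)-\bar T\le Ct\,\frac{|z|}d+C\sigma t\,|u(\yb+z)-u(\yb)| .
\]
By \eqref{ld}, $|z|/d\le(|z|/d)^{\beta\theta}=\sigma^{\beta\theta}t^\theta(|z|/\ell)^{\beta\theta}$. Applying \eqref{crude} to the points $\yb$ and $\yb+z$ in both orders, we find
\[
|u(\yb+z)-u(\yb)|\le\min\big\{1,\ \delta+4t(|z|/\ell)^\beta\big\}\le\delta+4t^\theta(|z|/\ell)^{\beta\theta}.
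\]
Therefore, using $\beta\theta<2s$ for the integral,
\begin{equation}\label{mid}
D(z)\le C\sigma^{\beta\theta}\,\Gamma\,(|z|/\ell)^{\beta\theta}\quad\text{in }\mathcal A,
\qquad\int_{\mathcal A}W^+K\,dz\le C\sigma^{\beta\theta}\,\Gamma\ell^{-2s}.
\end{equation}

Finally, \eqref{tail} and $w(0)>0$ give
\begin{equation}\label{far}
\int_{|z|\ge d/4}WK\,dz\le Cd^{-2s}\ell^\alpha .
\end{equation}

\medskip\noindent\textsl{Step 3: The gain from concavity.}
The balls $B_{\ell/2}(\ab)$ and $B_{\ell/2}(2\ab)$ are disjoint, and they lie in $\mathcal A$ because $\ell\le d/12$. Let $z\in B_{\ell/2}(\ab)$. The pair $(\yb+z+2\ab,\yb+z)$ belongs to $\Sigma$. So by \eqref{Td},
\begin{align*}
w(z)+w(z+\ab)&=u(\yb+z+2\ab)-u(\yb+z)\\
&\le\delta+T\big(\yb+z,2\ab,u(\yb+z)\big)\le\delta+2\bar T+2D(z)-c\,t^{1+\theta}.
\end{align*}
Subtract $2w(0)=2\delta+2\bar T$ and use \eqref{mid}. For small $\sigma$ we obtain
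\[
W(z)+W(z+\ab)\le-\delta-c\,t^{1+\theta}+C\sigma^{\beta\theta}\Gamma\le-c'\,\Gamma .
\]
Since $K\ge c\ell^{-n-2s}$ on both balls, it follows that
\begin{equation}\label{gain}
\int_{\mathcal A}W^-K\,dz\ge c\,\Gamma\ell^{-2s}.
\end{equation}

\medskip\noindent\textsl{Step 4: Conclusion.}
All these bounds are uniform in $K$. Insert \eqref{near}--\eqref{gain} in \eqref{visc} and let $r\to0$. For small $\sigma$, the integrals in \eqref{near} and \eqref{mid} are absorbed by \eqref{gain}, and we get $\Gamma\ell^{-2s}\le Cd^{-2s}\ell^\alpha$. Using $d\le1$, \eqref{ld}, \eqref{theta} and $t\le2$, we conclude that
\[
t^{1+\theta}\le C(\ell/d)^{2s+\alpha}=C\sigma^{2s+\alpha}\,t^{(2s+\alpha)/\beta}\le C\sigma^{2s}\,t^{1+\theta}.
\]
As $t>0$, this is impossible for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $M=\|u\|_{L^1(\omega_s)}+\osc_{B_1}f$.

\medskip\noindent\textsl{Step 1: An estimate in terms of the supremum.}
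For any function $v$, all $x,y\in B_1$ and all $\varrho\in(0,1)$,
\[
\int_{|z|\ge\varrho}|v(x+z)-v(y+z)|K(z)\,dz\le C\varrho^{-2s}\Big(\sup_{B_2}|v|+\|v\|_{L^1(\omega_s)}\Big).
\]
Let $\bar B_{2R}(x_0)\subset B_1$. Since $R+|y-x_0|\ge\frac R2(1+|y|)$, we have $\Tail(u;x_0,R)\le CR^{-n}M$. Proposition~\ref{P} with $\alpha=0$, applied after the rescaling \eqref{scale}, therefore gives
\begin{equation}\label{loc}
R^\beta[u]_{\beta;B_{R/2}(x_0)}\le C\Big(\sup_{B_{2R}(x_0)}|u|+R^{-n}M\Big).
\end{equation}

\medskip\noindent\textsl{Step 2: Removing the supremum.}
This is a standard absorption argument. Let $x_0\in B_{7/8}$ be a maximum point of $(\frac78-|x|)^n|u(x)|$ over $\bar B_{7/8}$, and let $R=\frac14(\frac78-|x_0|)$. Then $|u|\le2^n|u(x_0)|$ in $B_{2R}(x_0)$. For $0<\epsilon<\frac12$, compare $u(x_0)$ with the mean of $u$ over $B_{\epsilon R}(x_0)$. By \eqref{loc},
\[
|u(x_0)|\le C(\epsilon R)^{-n}M+C\epsilon^\beta\big(|u(x_0)|+R^{-n}M\big).
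\]
Fixing $\epsilon$ small gives $R^n|u(x_0)|\le CM$, and hence $\sup_{B_{3/4}}|u|\le CM$. Now \eqref{loc} with $R=\frac1{16}$ and arbitrary $x_0\in B_{1/2}$ proves \eqref{est1}.

\medskip\noindent\textsl{Step 3: Regular kernels.}
Let $f=0$ and $\cK=\cK_{\rm reg}$. Suppose that \eqref{est1} is known, for all such equations, with an exponent $\alpha\in(0,1)$. This is the case for $\alpha=s$. Let $u$ be a solution in $B_6$. By rescaling, $\|u\|_{C^{0,\alpha}(B_3)}\le C\|u\|_{L^1(\omega_s)}$.

Take $\psi\in C_c^\infty(B_2)$ with $0\le\psi\le1$ and $\psi=1$ in $B_1$. For $K\in\cK_{\rm reg}$, the function $\tilde K=(1-\psi)K$ satisfies $|\nabla\tilde K|\le C\omega_s$. The integral in \eqref{tail} equals
\[
\int_{|z|\ge\varrho}\big(u(x+z)-u(y+z)\big)\psi K\,dz+\int_{\Rn}u(z)\big(\tilde K(z-x)-\tilde K(z-y)\big)dz,
\]
and so it is at most $C\varrho^{-2s}|x-y|^\alpha\|u\|_{L^1(\omega_s)}$. Proposition~\ref{P} gives $[u]_{\beta;B_{1/2}}\le C\|u\|_{L^1(\omega_s)}$ for $\beta=\min\{1,\alpha+s\}$. By rescaling and covering, \eqref{est1} holds with this exponent for solutions in $B_1$. After finitely many steps we reach $\beta=1$.
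\end{proof}

The second order case uses the same two lemmas.

\begin{proof}[Proof of Theorem~\ref{T2}]
Assume first that $u\in C(\bar B_1)$, $|u|\le\frac12$ and $\osc f\le1$. Take $\beta=1$ and $\theta=\frac15$, and suppose that $\delta>0$. Equality holds in \eqref{key} at $z=z'=0$. We apply the theorem on sums \cite[Theorem~3.2]{CIL} to $U$ and $-\mu V$. If $\mathbf A$ denotes the Hessian at the origin of the right-hand side of \eqref{key}, it gives for each $\epsilon>0$ matrices $X,Y$ with
\[
(p_1,X)\in\bar J^{2,+}u(\xb),\qquad(p_2,Y)\in\bar J^{2,-}u(\yb),\qquad
\begin{pmatrix}X&0\\0&-\mu Y\end{pmatrix}\le\mathbf A+\epsilon\mathbf A^2 .
\]
Choose $\epsilon$ so that $\epsilon\|\mathbf A\|^2\le\sigma t^2\ell^{-2}$. Then, for all $z,z'\in\Rn$,
\begin{equation}\label{mat}
Xz\cdot z-\mu Yz'\cdot z'\le D^2\Pi(0)(z-z')\cdot(z-z')+C\sigma t^2\ell^{-2}\big(|z|^2+|z'|^2\big).
\end{equation}
Let $Z=X-\mu Y$, and let $-\kappa$ be its smallest eigenvalue. Taking $z=-z'=\ab/\ell$ and using \eqref{Pi}, we get for small $\sigma$
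\begin{equation}\label{kappa}
\kappa\ge c\,t^{1+\theta}\ell^{-2}=c\,t^{\theta-1}(\sigma d)^{-2}\ge c'\sigma^{-2}.
\end{equation}
In particular $t^2\ell^{-2}\le C\kappa$. Taking $z=z'$ in \eqref{mat} gives $Z\le C\sigma\kappa I$. Hence, for small $\sigma$, $\|Z\|=\kappa$ and $\mathcal P^+(Z)\le(-\lambda+C\sigma)\kappa$. Taking $z'=0$ or $z=0$ gives $X\le Ct\ell^{-2}I$ and $\mu Y\ge-Ct\ell^{-2}I$. Since $\mu Y=X-Z$, it follows that $\|Y\|\le Ct\ell^{-2}+\kappa$, and so $t\|Y\|\le C\kappa$.

We now use the viscosity inequalities, {\bf (F)} and \eqref{match}. As $X-Y=Z+(\mu-1)Y$,
\begin{align*}
-1&\le F(u(\xb),p_1,X)-F(u(\yb),p_2,Y)\le F(u(\yb),p_1,X)-F(u(\yb),p_2,Y)\\
&\le\mathcal P^+(X-Y)+C\sigma t\|Y\|\le\mathcal P^+(Z)+C\sigma t\|Y\|\le(-\lambda+C\sigma)\kappa .
\end{align*}
For small $\sigma$ this contradicts \eqref{kappa}. Thus $\delta=0$ and $[u]_{1;B_{1/2}}\le C$.

In the general case, rescaling gives \eqref{loc} with $\beta=1$ and $M=\|u\|_{L^1(B_1)}+\osc_{B_1}f$. Step~2 of the previous proof completes the argument.
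\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $u\not\equiv0$. The quantity
\[
\varepsilon(R)=\int_{\Rn}\frac{|u(y)|\,dy}{(R+|y|)^{n+2s}}=R^{-2s}\Tail(u;0,R)
\]
is positive and decreases to $0$ as $R\to\infty$. Theorem~\ref{T1}, applied to $u(2R\,\cdot)$ with $\beta=s$, gives for every $s\in(0,1)$ and $R>0$
\begin{equation}\label{growth}
\sup_{B_R}|u|+R^s[u]_{s;B_R}\le CR^{2s}\varepsilon(R).
\end{equation}

(i) Let $u_R=u(R\,\cdot)/(R^{2s}\varepsilon(R))$. By \eqref{growth} and the monotonicity of $\varepsilon$, we have $|u_R|\le C$ in $B_1$ and $[u_R]_{s;B_L}\le CL^s$ for all $L\ge1$. Hence, for $x,y\in B_1$ and $\varrho\in(0,1)$,
\[
\int_{|z|\ge\varrho}|u_R(x+z)-u_R(y+z)|K\,dz\le C|x-y|^s\int_{|z|\ge\varrho}\frac{(1+|z|)^s}{|z|^{n+2s}}\,dz\le C\varrho^{-2s}|x-y|^s .
\]
So Proposition~\ref{P} applies to a fixed multiple of $u_R$, with $\alpha=s$ and $\beta=2s\le1$. In terms of $u$ it says that $[u]_{2s;B_{R/2}}\le C\varepsilon(R)$. Let $R\to\infty$.

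(ii) Theorem~\ref{T1} with $\beta=1$ gives
\begin{equation}\label{liptail}
[u]_{1;B_{R/2}}\le CR^{-1}\Tail(u;0,R)=C\int_{\Rn}\frac{|u(Rz)|}R\,\omega_s(z)\,dz .
\end{equation}
Since $2s>1$, the right-hand side tends to $0$ by dominated convergence. For second order equations, Theorem~\ref{T2} gives $[u]_{1;B_{R/2}}\le CR^{-1}\sup_{B_R}|u|\to0$.
\end{proof}

\section{Applications to entire solutions of unrestricted growth}\label{S4}

Theorem~\ref{T3} settles the Liouville problem under {\bf (H)} for $s\le\frac12$. Here we take $s\in(\frac12,1)$ and remove the growth condition. The first result is a sharp global gradient bound.

\begin{thm}\label{T4}
Let $s\in(\frac12,1)$ and $H(p)=h(N(p))$, where $N$ is a gauge, $h$ is continuous and $\liminf_{\tau\to\infty}|h(\tau)|>0$. If $H$ has no zero, then \eqref{eq0} has no viscosity solution in $\Rn$. Otherwise every such solution is globally Lipschitz, and
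\[
\|\nabla u\|_{L^\infty(\Rn)}\le\max\{|p|:\ H(p)=0\}.
\]
In particular, a nonconstant entire solution exists if and only if $H(p)=0$ for some $p\neq0$.
\end{thm}

\begin{rem}
The bound is attained by an affine solution. The theorem is false for the Laplacian, since $e^{x_1}$ solves $-\Delta u+|\nabla u|=0$. The condition at infinity cannot be dropped. Indeed, for $1<\gamma<2s$ the convex function $u=\langle x\rangle^\gamma$ has $|\nabla u|$ strictly increasing in $|x|$. It therefore solves $(-\Delta)^su+h(|\nabla u|)=0$ for some continuous $h>0$.
\end{rem}

The second result allows $H$ to depend on $u$.

\begin{thm}\label{T5}
Let $s\in(\frac12,1)$, assume {\bf (H)}, and let $u$ be a viscosity solution of \eqref{eq0} in $\Rn$. Then $u$ is constant in each of the following cases.
\begin{itemize}
\item[(i)] $u$ is bounded below, and for every $P>0$ there is $r_0\in J$ with $\inf_{|p|\ge P}H(r_0,p)>0$.
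\item[(ii)] For every $P>0$ there are $r_0,r_1\in J$ with $\inf_{|p|\ge P}H(r_0,p)>0>\sup_{|p|\ge P}H(r_1,p)$.
\item[(iii)] $u$ is bounded below and $H\le0$.
\end{itemize}
\end{thm}

The proofs need two lemmas. The first is a known weak Harnack inequality, see \cite{RS}. We include its short proof.

\begin{lem}\label{L3}
Let $v\in C(\Rn)\cap L^1(\omega_s)$ be nonnegative and satisfy $\cM^-v\le C_0$ in $\Rn$ in the viscosity sense, where $C_0\ge0$. Then
\[
\Tail(v;x_0,R)\le C\Big(\inf_{B_R(x_0)}v+C_0R^{2s}\Big),\qquad C=C(n,s,\lambda,\Lambda).
\]
\end{lem}

\begin{proof}
We may take $x_0=0$ and $R=1$. Let $\tau=\min_{\bar B_1}v$, and let $\psi\in C_c^\infty(B_2)$ satisfy $0\le\psi\le1$ and $\psi=1$ in $B_1$. The function $v-\tau\psi$ attains a global minimum $b\le0$ at some $x_1\in\bar B_2$. Test with $\tau\psi+b$ in $B_r(x_1)$ and let $r\to0$. This gives
\[
\lambda\int_{\Rn}(v-\tau\psi-b)(x_1+z)\,|z|^{-n-2s}dz\le C_0+C\tau .
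\]
The integrand is nonnegative, $|z|^{-n-2s}\ge c\,\omega_s(x_1+z)$, and $v\le(v-\tau\psi-b)+\tau$. The claim follows.
\end{proof}

The second differences of $\langle\cdot\rangle$ at $x$ with increment $z$ lie between $0$ and $C\min\{|z|^2/\langle x\rangle,|z|\}$. Hence, for $s>\frac12$,
\begin{equation}\label{br}
\cM^+\langle\cdot\rangle(x)\le C\langle x\rangle^{1-2s}.
\end{equation}
We fix a smooth, radial, radially nondecreasing function $\chi$ with $\chi=0$ in $B_{1/4}$ and $\chi=1$ outside $B_{1/2}$.

\begin{lem}\label{L4}
Let $s\in(\frac12,1)$, assume {\bf (H)}, and let $u$ be a viscosity solution of \eqref{eq0} in $\Rn$. Let $P>P_1>0$ and $r_0\in[-\infty,\infty)$. Suppose that $H(r,p)\ge c_0>0$ whenever $r\in J$, $r\ge r_0$ and $|p|\ge P_1$. Then there is $R_0>0$ such that
\[
u(x)\le\max\Big\{r_0,\ \max_{\bar B_{R_0}(x_0)}u\Big\}+P\langle x-x_0\rangle\qquad\text{for all}\quad x,x_0\in\Rn .
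\]
\end{lem}

\begin{proof}
The radius $R_0$ will not depend on $u$, so we may take $x_0=0$. For $\epsilon>0$ and large $R$, let $\varphi(x)=P\langle x\rangle+\epsilon R^{2s}\chi(x/R)$. By \eqref{growth}, $\sup_{B_R}|u|=o(R^{2s})$. Hence for large $R$ the maximum of $u-\varphi$ over $\bar B_R$ is attained at some $\xb\in B_{R/2}$.

We test the equation with $\varphi+u(\xb)-\varphi(\xb)$ in $B_{R/2}(\xb)$. For $|z|\ge R/2$ we have $R+|\xb+z|\le4|z|$. So, by \eqref{growth}, the exterior of this ball contributes at most $C\varepsilon(R)$. With \eqref{br} we obtain
\[
H(u(\xb),\nabla\varphi(\xb))\le CP\langle\xb\rangle^{1-2s}+C\epsilon+C\varepsilon(R),\qquad|\nabla\varphi(\xb)|\ge P|\xb|/\langle\xb\rangle .
\]
Choose $\epsilon$ and $R_0$ so that $C\epsilon\le c_0/4$, $CP\langle R_0\rangle^{1-2s}\le c_0/4$ and $PR_0/\langle R_0\rangle\ge P_1$. Then, for large $R$, either $|\xb|\le R_0$ or $u(\xb)<r_0$. For $|x|\le R/4$ we have $u(x)-P\langle x\rangle\le u(\xb)-\varphi(\xb)\le u(\xb)$. Let $R\to\infty$.
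\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Let $u$ be an entire solution. The function $-u$ solves an equation of the same type, with operator $v\mapsto-\cI(-v)$ and Hamiltonian $-H(-p)$. We may therefore assume that $\liminf_{\tau\to\infty}h(\tau)>0$. Let $P_0=\max\{|p|:H(p)=0\}$, with $P_0=0$ if $H$ has no zero. It suffices to show that $u$ is $P_0$-Lipschitz. Indeed, if $H$ has no zero this makes $u$ constant, which is incompatible with $H(0)\ne0$. In this proof constants may depend on $H$.

\medskip\noindent\textsl{Step 1: $u$ is globally Lipschitz.}
Let $P>P_0$. Lemma~\ref{L4} applies with $r_0=-\infty$ and any $P_1\in(P_0,P)$. Given $x_0\in\Rn$, put $M_0=\max_{\bar B_{R_0}(x_0)}u$. Then
\[
v(x)=M_0+P\langle x-x_0\rangle-u(x)\ge0\quad\text{in }\Rn,\qquad\inf_{B_{R_0}(x_0)}v\le P\langle R_0\rangle .
\]
Since $H$ is bounded below, $\cM^+u\ge-C$ in the viscosity sense. By \eqref{br}, $\cM^-v\le C$. Lemma~\ref{L3} now gives $\|u(x_0+\cdot)-M_0\|_{L^1(\omega_s)}\le C$, with $C$ independent of $x_0$. By Theorem~\ref{T1}, $u$ is globally Lipschitz. Returning to Lemma~\ref{L4}, we find for every $P>P_0$ a constant $C_P$ with
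\begin{equation}\label{large}
u(x)-u(y)\le P|x-y|+C_P\qquad\text{for all}\quad x,y\in\Rn .
\end{equation}

\medskip\noindent\textsl{Step 2: The sharp bound.}
Fix $P>P_0$, and suppose that the finite number $\delta=\sup_{x,y}\{u(x)-u(y)-P|x-y|\}$ is positive. Let $\psi_R=\delta\chi(\cdot/R)$ and consider
\[
u(x)-u(y)-P|x-y|-\psi_R(x).
\]
For large $R$ its supremum is larger than $\frac34\delta$. Wherever it exceeds $\frac34\delta$, we have $|x|\le R/2$ and $c\le|x-y|\le C$, with $c,C$ independent of $R$. Here the lower bound follows from the Lipschitz continuity of $u$, and the upper bound from \eqref{large} with a slope in $(P_0,P)$. So the supremum is attained at some $(\xb,\yb)$.

Put $\ab=\xb-\yb$, $\ell=|\ab|$ and $p=P\ab/\ell$. Define $w$ and $W$ as in the proof of Proposition~\ref{P}. By maximality,
\[
S(z):=\psi_R(\xb+z)-\psi_R(\xb)-W(z)\ge0\qquad\text{for all}\quad z\in\Rn .
\]
Moreover $w(z)+w(z+\ab)\le\delta+2P\ell$ and $w(0)\ge\frac34\delta+P\ell$, so that $W(z)+W(z+\ab)\le-\delta/2$. Since $|\nabla\psi_R|\le C\delta/R$, for large $R$ we get $S(z)+S(z+\ab)\ge\delta/4$ in $B_{\ell/2}(\ab)$. Test the equation at $\xb$ and $\yb$ on balls of radius $r$, subtract, and let $r\to0$. This gives
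\[
H\big(p+\nabla\psi_R(\xb)\big)-H(p)\le\cM^+\psi_R(\xb)-\lambda\int_{\Rn}\frac{S(z)\,dz}{|z|^{n+2s}}\le C\delta R^{-2s}-c\,\delta\,\ell^{-2s}.
\]
As $R\to\infty$, the left-hand side tends to $0$ because $|p|=P$ and $H$ is continuous, while $\ell$ stays bounded. This contradiction shows that $\delta=0$. Letting $P\downarrow P_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
In cases (i) and (ii), the monotonicity of $H$ in $r$ allows us to apply Lemma~\ref{L4} with arbitrarily small $P$. Hence $u^+(x)=o(|x|)$. In case (i), $u^-$ is bounded. In case (ii), the same argument applied to $-u$, whose Hamiltonian is $-H(-r,-p)$, gives $u^-(x)=o(|x|)$. In both cases Theorem~\ref{T3}(ii) applies.

In case (iii), $v=u-\inf u$ satisfies $\cM^-v\le0$. Lemma~\ref{L3} gives $\Tail(v;0,R)\le Cv(0)$ for all $R$. Then \eqref{liptail}, applied to $v$, shows that $v$ is constant.
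\end{proof}

Combining Theorems~\ref{T3}, \ref{T4} and \ref{T5}, we can drop the growth conditions imposed in \cite{BQT} on the following model equations, for symmetric kernels. Second order counterparts of (ii) and (iii) are studied in \cite{FS}.

\begin{cor}
Let $s\in(0,1)$ and $m,q>0$, and let $g:(0,\infty)\to\R$ be nonincreasing. None of the following problems has a nonconstant viscosity solution in $\Rn$:
\begin{itemize}
\item[(i)] $-\cI u+|\nabla u|^m=0$;
\item[(ii)] $-\cI u+u^q|\nabla u|^m=0$, $u\ge0$;
\item[(iii)] $-\cI u+|u|^{q-1}u\,|\nabla u|^m=0$;
\item[(iv)] $-\cI u=g(u)$, $u>0$.
\end{itemize}
\end{cor}

\begin{proof}
For $s\le\frac12$ use Theorem~\ref{T3}(i). For $s>\frac12$, (i) follows from Theorem~\ref{T4}, while (ii) and (iii) follow from Theorem~\ref{T5}(i) and (ii). For (iv) use Theorem~\ref{T5}(i) if $g$ takes a negative value, and Theorem~\ref{T5}(iii) otherwise.
\end{proof}

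\begin{thebibliography}{99}

\bibitem{AX} B. Andrews and C. Xiong. Gradient estimates via two-point functions for elliptic equations on manifolds. Adv. Math. 349, 1151--1197, 2019.

\bibitem{AT} S. N. Armstrong and H. V. Tran. Viscosity solutions of general viscous Hamilton--Jacobi equations. Math. Ann. 361, 647--687, 2015.

\bibitem{Bar91} G. Barles. A weak Bernstein method for fully nonlinear elliptic equations. Differential Integral Equations 4, 241--262, 1991.

\bibitem{Bar17} G. Barles. Local gradient estimates for second-order nonlinear elliptic and parabolic equations by the weak Bernstein's method. arXiv:1705.08673.

\bibitem{BCCI} G. Barles, E. Chasseigne, A. Ciomaga, and C. Imbert. Lipschitz regularity of solutions for mixed integro-differential equations. J. Differential Equations 252, 6012--6060, 2012.

\bibitem{BLT} G. Barles, O. Ley, and E. Topp. Lipschitz regularity for integro-differential equations with coercive Hamiltonians and application to large time behavior. Nonlinearity 30, 703--734, 2017.

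\bibitem{BQT} A. Biswas, A. Quaas, and E. Topp. Nonlocal Liouville theorems with gradient nonlinearity. arXiv:2407.16147.

\bibitem{BST} A. Biswas, A. Sen, and E. Topp. Lipschitz regularity for fractional $p$-Laplacian with coercive gradients. arXiv:2604.07489.

\bibitem{BT} A. Biswas and E. Topp. Nonlocal ergodic control problem in $\mathbb R^d$. Math. Ann. 390, 45--94, 2024.

\bibitem{CDV} X. Cabr\'e, S. Dipierro, and E. Valdinoci. The Bernstein technique for integro-differential equations. Arch. Ration. Mech. Anal. 243, 1597--1652, 2022.

\bibitem{CDLP} I. Capuzzo Dolcetta, F. Leoni, and A. Porretta. H\"older estimates for degenerate elliptic equations with coercive Hamiltonians. Trans. Amer. Math. Soc. 362, 4511--4536, 2010.

\bibitem{CG} M. Cirant and A. Goffi. On the Liouville property for fully nonlinear equations with superlinear first-order terms. Contemp. Math. 781, Amer. Math. Soc., 2023.

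\bibitem{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. Bull. Amer. Math. Soc. 27, 1--67, 1992.

\bibitem{Evans} L. C. Evans. Partial Differential Equations, 2nd ed. Amer. Math. Soc., 2010.

\bibitem{FS} A. Farina and J. Serrin. Entire solutions of completely coercive quasilinear elliptic equations, II. J. Differential Equations 250, 4409--4436, 2011.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. J. Differential Equations 83, 26--78, 1990.

\bibitem{Kor} N. Korevaar. An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation. Proc. Sympos. Pure Math. 45, Part 2, 81--89, 1986.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva. Linear and Quasilinear Elliptic Equations. Academic Press, 1968.

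\bibitem{Lions} P.-L. Lions. Quelques remarques sur les probl\`emes elliptiques quasilin\'eaires du second ordre. J. Anal. Math. 45, 234--254, 1985.

\bibitem{LS} D. Liu and S. Shi. Sharp Liouville theorems for the fractional Lane--Emden equation with a gradient term. arXiv:2612.37286.

\bibitem{PS} L. A. Peletier and J. Serrin. Gradient bounds and Liouville theorems for quasilinear elliptic equations. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5, 65--104, 1978.

\bibitem{PP} A. Porretta and E. Priola. Global Lipschitz regularizing effects for linear and nonlinear parabolic equations. J. Math. Pures Appl. 100, 633--686, 2013.

\bibitem{RS} X. Ros-Oton and J. Serra. The boundary Harnack principle for nonlocal elliptic operators in non-divergence form. Potential Anal. 51, 315--331, 2019.

\bibitem{Serrin} J. Serrin. Entire solutions of nonlinear Poisson equations. Proc. London Math. Soc. 24, 348--366, 1972.

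\bibitem{Prod} Liouville theorems for the fractional $m$-Laplacian with product gradient terms. Preprint, arXiv:2612.33369.

\bibitem{Par} Nonlocal Liouville theorems through the lens of maximum principles and $L^p$ contractivity, via parabolic regularizing effects. Preprint, arXiv:2612.44603.

\end{thebibliography}

\end{document}
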